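\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}{Question}
\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rs}{{\restriction}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\col}{\operatorname{col}}
\newenvironment{cproof}{\par\noindent\emph{Proof of Claim.} }%
 {\hfill$\dashv$\par\medskip}

\begin{document}
\title{On $G_\delta$-points in regular symmetrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{symmetrizable} if its open sets are determined, as in a
metric space, by a distance function which need not obey the triangle
inequality. We show that it is consistent with GCH that there is a
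pseudocompact Tychonoff symmetrizable space in which no point is a
$G_\delta$ and which has a closed Dowker subspace. This gives consistent
answers to a problem of Arhangel'ski\u\i\ and Michael, to a problem of
Stephenson, and to the symmetrizable Dowker space problem. We also prove a
decomposition theorem, from which it follows that the existence of a
locally separable symmetrizable Dowker space is independent of ZFC.
\end{abstract}
\maketitle

Symmetrizable spaces were given their present form by Arhangel'ski\u\i\
\cite{arh} as part of his study of quotients of metric spaces. A first
countable Hausdorff symmetrizable space is semi-metrizable, and so its
closed sets are $G_\delta$-sets. In general, however, a ball need not be a
neighbourhood of its centre, and a long-standing problem of
Arhangel'ski\u\i\ and Michael asks whether at least the points of a regular
symmetrizable space are $G_\delta$-sets (see \cite{DGN} and
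\cite[\S9]{G}). We show here that this cannot be proved in ZFC, even for
normal spaces or for pseudocompact Tychonoff spaces. All our spaces are
$T_1$.

\begin{defn}
Let $X$ be a space.
\begin{enumerate}
\item A \emph{symmetric} on $X$ is a function $d:X^2\to[0,\infty)$ such
that $d(x,y)=d(y,x)$, and $d(x,y)=0$ exactly when $x=y$.
\item $X$ is \emph{symmetrizable} if, for some symmetric $d$, a set $U$ is
open if and only if for each $x\in U$ it contains a ball
$B(x,\varepsilon)=\{y:d(x,y)<\varepsilon\}$ with $\varepsilon>0$.
\item $X$ is \emph{feebly compact} if no infinite sequence of non-empty
open sets is locally finite. For Tychonoff spaces this is
pseudocompactness.
\item $X$ is a \emph{Dowker space} if it is normal but not countably
paracompact. Equivalently, $X$ is normal and has closed sets
$F_0\supseteq F_1\supseteq\cdots$ with empty intersection such that
$\bigcap_nU_n\ne\varnothing$ for all open $U_n\supseteq F_n$.
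\end{enumerate}
\end{defn}

Symmetrizability passes to closed subspaces. The earlier results nearest
to ours are collected in the next theorem.

\begin{thm}\label{known}
The following hold in ZFC.
\begin{enumerate}
\item An $\w_1$-compact symmetrizable space is hereditarily Lindel\"of, so
if it is Hausdorff its points are $G_\delta$-sets (Nedev \cite{N}).
\item There is a Hausdorff symmetrizable space with a closed set that is
not a $G_\delta$, and a $T_1$ one with a point that is not a $G_\delta$
(Bonnett \cite{Bo}).
\item The first space in \textup{(2)} may be taken Tychonoff and the second
Hausdorff (Davis, Gruenhage and Nyikos \cite{DGN}).
\item There are feebly compact Hausdorff symmetrizable spaces of
arbitrarily large density (Stephenson \cite{St}).
\end{enumerate}
\end{thm}

Two further problems are bound up with that of Arhangel'ski\u\i\ and
Michael. Davis asks whether there is a symmetrizable Dowker space (see
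\cite{DGN} and \cite{P}); adding one point to such a space gives a regular
symmetrizable space in which that point is not a $G_\delta$. Stephenson
asks whether every regular, feebly compact symmetrizable space is first
countable \cite[Problem B21]{P}. Although Shakhmatov \cite{sha} has used
forcing to obtain a regular Lindel\"of symmetrizable space that is not
separable, we know of no earlier consistent answer to any of these three
problems. Example \ref{main} gives one to all three. We do not decide
whether such spaces exist in ZFC, but Corollary \ref{indep} shows that a
Dowker space with the properties of ours cannot be obtained in ZFC.

Our starting point is the construction by Good, Knight and Mohamad
\cite{GKM} of a pseudocompact space with a sharp base. They attach limit
points, one at a time, to discrete sequences in a non-separable metric
space. Each sequence is first shrunk and marked, so that the new
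neighbourhoods interact too little to destroy the base property. We attach
Cantor sets as limits of discrete sequences of Cantor sets, and shrink the
terms so that symmetrizability survives. The difficulty is regularity (as
it was for the space of \cite{GKM}, which was modified by Bailey and
Gruenhage \cite{BG} to make it regular). We obtain it by forcing, using the
finite trees of conditions that Shelah introduced for ladder system
uniformization \cite{S1,S2}. The arrangement of the Dowker space in layers,
so that any two large closed sets meet, comes from de Caux \cite{dC}, and
the use of a final segment of layers as a weak neighbourhood comes from
Jakovlev \cite{J} and \cite{DGN}.

\begin{ex}\label{main}
If ZFC is consistent, then so is ZFC together with GCH and the existence of
a zero-dimensional symmetrizable space $X$ of cardinality $\w_1$ such that
\begin{enumerate}
\item $X$ is pseudocompact and non-separable, and no point of $X$ is a
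$G_\delta$;
\item $X$ has a closed, locally separable subspace $Y$ which is a Dowker
space.
\end{enumerate}
\end{ex}

\begin{proof}
We force over a model $V$ of GCH. The first step of the forcing adds a
symmetrizable topology, and the remaining steps add continuous two-valued
functions. Lebesgue measure is used to show that countably many of these
functions never isolate a point.

Let $C=2^\w$ with its usual probability measure $\mu$, and for
$\sigma\in2^{<\w}$ let $[\sigma]=\{z\in C:\sigma\subseteq z\}$. Put
$X=\w_1\times C$ and $X_\beta=\beta\times C$. We call $\{\alpha\}\times C$
\emph{column} $\alpha$, and for $A\subseteq X$ we write
$A(\alpha)=\{z:(\alpha,z)\in A\}$. The set $A$ is \emph{negligible} if
$A(\alpha)$ is null for all but countably many $\alpha$. The phrase `almost
all $k$' means all but finitely many $k\in\w$.

Fix $\ell:C\to\w$ such that, for every $k$, each closed set of positive
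measure contains a Cantor set on which $\ell$ is constantly $k$. To obtain
$\ell$, list in type $\w_1$ the pairs $(Z,k)$ with $Z$ closed of positive
measure. For each pair choose a null Cantor set in $Z$ missing those chosen
earlier, and let $\ell$ be $k$ on it. Let $\ell$ be $0$ elsewhere.

Let $*$ and $\infty$ be two new symbols. A \emph{pattern} of length
$\gamma\le\w_1$ gives each $\alpha<\gamma$ an \emph{anchor}
$a(\alpha)\in X_\alpha\cup\{*,\infty\}$ and a \emph{rank}
$r(\alpha)\in\w$. We write
\[
F(e,n)=\{\alpha:a(\alpha)=e,\ r(\alpha)\ge n\}\times C,
\qquad F(e)=F(e,0),
\]
and, for $x\in X$,
\[
L(\infty,n)=F(\infty)\setminus F(\infty,n+1),\qquad
L(x,n)=\bigl(F(x)\setminus F(x,n+1)\bigr)\cup F(*).
\]
A pattern also specifies a set $S\subseteq\gamma$ of limit ordinals whose
anchors are not $*$ and, for each $\delta\in S$, embeddings
$\varphi^\delta_k$ ($k\in\w$) of $C$ into the topological sum of the
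columns below $\delta$, such that
\begin{enumerate}
\item[(P1)] for each $\beta<\delta$, $\ran\varphi^\delta_k$ misses
$X_\beta$ for almost all $k$;
\item[(P2)] $\ran\varphi^\delta_k\subseteq L(a(\delta),r(\delta))$, and
$\ell(z)=k$ whenever $(\alpha,z)\in\ran\varphi^\delta_k$.
\end{enumerate}
In particular, for fixed $\delta$ these maps have disjoint ranges.

Given a pattern of length $\w_1$ and $x=(\alpha,z)\in X$, let
\[
B_n(x)=\bigl(\{\alpha\}\times[z\rs n]\bigr)\cup F(x,n)\cup
\bigcup_{k\ge n}\varphi^\alpha_k([z\rs n]),
\]
the last term being omitted if $\alpha\notin S$. Declare $U$ open if for
each $x\in U$ it contains some $B_n(x)$. The sets $B_n(x)$ decrease to
$\{x\}$. If $n>\max\{\ell(z),r(\alpha)\}$ and $x\in B_n(y)$, then $x$ must
lie in the first term of $B_n(y)$, and so $y\in B_n(x)$. Thus
\[
d(x,y)=\inf\bigl(\{1\}\cup
\{2^{-n}:y\in B_n(x)\text{ or }x\in B_n(y)\}\bigr)
\]
satisfies $\{y:d(x,y)\le2^{-n}\}=B_n(x)$ for all such $n$. Hence $d$ is a
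symmetric which determines the topology, and $X$ is symmetrizable.

If $H$ is closed, then each $H(\alpha)$ is closed in $C$, and
\begin{enumerate}
\item[(T1)] if $x\in X\setminus H$, then some $F(x,n)$ misses $H$;
\item[(T2)] if $\varphi^\delta_k(z)\in H$ for infinitely many $k$, then
$(\delta,z)\in H$;
\item[(T3)] if $\delta\in S$ and $A\subseteq C$ is clopen and misses
$H(\delta)$, then, by compactness, $\varphi^\delta_k(A)$ misses $H$ for
almost all $k$.
\end{enumerate}
We need three kinds of closed set. By (P2), each $F(\infty,n)$ is closed.
By (P1), $\{\alpha\}\times Z$ is closed whenever $Z$ is closed in $C$.
Finally, if $\delta\in S$, $A\subseteq C$ is clopen and $k_0\in\w$, then
\[
E(\delta,A,k_0)=(\{\delta\}\times A)\cup
\bigcup_{k\ge k_0}\varphi^\delta_k(A)
\]
is closed. Indeed, its sections are closed, it misses every
$\varphi^\delta_k(C\setminus A)$, and it misses $F(x,n)$ for $x\in X$ and
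$n>r(\delta)$. Moreover, for $\delta'\in S\setminus\{\delta\}$, its trace
on $X_{\delta'}$ lies in some $X_\beta$ with $\beta<\delta'$.

Let $H=(H^0,H^1)$ be a pair of disjoint closed sets. A \emph{partial
separation} of $H$ of \emph{height} $\beta$ is a triple $s=(\beta,f,m)$,
where $\beta\in\w_1\setminus S$, $f:X_\beta\to2$, $m$ maps a countable
subset of $X_\beta$ into $\w$, and
\begin{enumerate}
\item[(S1)] $f(\alpha,\cdot)$ is continuous on $C$ for each
$\alpha<\beta$, and if $\delta\in S\cap\beta$, then
$f\circ\varphi^\delta_k=f(\delta,\cdot)$ for almost all $k$;
\item[(S2)] $f$ takes the value $i$ on $H^i\cap X_\beta$, for $i<2$;
\item[(S3)] if $\alpha<\beta$ and $a(\alpha)\in X$, then
$a(\alpha)\in\dom m$; and if $x\in\dom m$ and $f(x)=i$, then $F(x,m(x))$
misses $H^{1-i}$ and $f$ takes the value $i$ on $F(x,m(x))\cap X_\beta$.
\end{enumerate}
One partial separation \emph{extends} another if both of its functions do.
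We refer to the values of $f$ as the values of $s$.

\begin{claim}\label{ext}
Let $s=(\beta,f,m)$ be a partial separation of $H$ and let
$\beta\le\gamma<\w_1$.
\begin{enumerate}
\item[(a)] Any point of $X_\beta$ can be added to $\dom m$.
\item[(b)] $s$ has an extension of height $\gamma+1$.
\item[(c)] If $P$ is a Cantor set in column $\gamma$ and $i<2$, then this
extension can be chosen to take the value $i$ on $P$, unless $P$ meets
$H^{1-i}$, or $P\subseteq F(x,m(x))$ for some $x\in\dom m$ with
$f(x)\ne i$.
\end{enumerate}
\end{claim}

\begin{cproof}
If $x\in X_\beta\setminus\dom m$, then $F(x)$ misses $X_\beta$, so (a)
follows from (T1).

We prove (b) by induction on $\gamma$, for all pairs at once. By (a) and
the inductive hypothesis we may assume that $a(\gamma)\in\dom m$ if
$a(\gamma)\in X$. Choose a continuous $g:C\to2$ with value $i$ on
$H^i(\gamma)$ for $i<2$. If $a(\gamma)\in X$ and
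$m(a(\gamma))\le r(\gamma)$, take $g$ to be constantly $f(a(\gamma))$, as
(S3) permits.

If $\gamma\notin S$, the inductive hypothesis gives an extension of height
$\gamma$ (the union of a chain, if $\gamma>\beta$ is a limit), and we use
$g$ on column $\gamma$.

If $\gamma\in S$, then $\beta<\gamma$. By (P1) and (T3) there is $k_0$ such
that $E^i=E(\gamma,g^{-1}(i),k_0)$ misses $X_\beta\cup H^{1-i}$ for $i<2$.
Then $H'=(H^0\cup E^0,H^1\cup E^1)$ is a pair of disjoint closed sets. For
$x\in\dom m$, (P2) shows that $F(x,m(x))$ can meet $E^0\cup E^1$ only if
$x=a(\gamma)$ and $m(x)\le r(\gamma)$, and then $E^{1-f(x)}$ is empty. So
$s$ is a partial separation of $H'$. Extend it through an $\w$-chain of
partial separations of $H'$ with heights cofinal in $\gamma$, take the
union, and use $g$ on column $\gamma$. The result has value $i$ on $E^i$,
so (S1) holds at $\gamma$.

For (c), note that outside the two exceptional cases $s$ remains a partial
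separation when $P$ is added to $H^i$, and apply (b).
\end{cproof}

We now define a countable support iteration
$\langle\PP_\xi,\dot\QQ_\eta:\xi\le\w_2,\eta<\w_2\rangle$. Here $q\le p$
means that $q$ is stronger than $p$, and for a condition $p$ we require
that $p\rs\eta\Vdash p(\eta)\in\dot\QQ_\eta$. We write $G$ for the generic
filter on $\PP=\PP_{\w_2}$ and $G_\xi$ for its restriction to $\PP_\xi$.
Claim \ref{flat}, proved along with the definition, shows that $C$ and
$\w_1$ never change.

Let $\QQ_0$ be the set of patterns of countable length, ordered by end
extension. It adds a pattern of length $\w_1$, and hence a symmetric on
$X$. For $\eta\in I=\w_2\setminus\{0\}$, $\QQ_\eta$ is the set of partial
separations of a pair $H_\eta=(H^0_\eta,H^1_\eta)\in V[G_\eta]$. By Claim
\ref{ext} it adds a function $f_\eta:X\to2$ with value $i$ on $H^i_\eta$,
and $f_\eta$ is continuous by (S1) and (S3). By convention, $f_\eta$ and
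all partial separations take the value $0$ at $\infty$. For
$e\in X\cup\{\infty\}$ and $v\subseteq I$, let
\[
N(e,v)=\{y\in X:f_\eta(y)=f_\eta(e)\text{ for all }\eta\in v\}.
\]
A pair $(H^0,H^1)$ of disjoint closed sets is \emph{admissible at $\eta$}
if, for $i<2$,
\begin{enumerate}
\item[(A1)] $H^i\cap F(*)$ is negligible;
\item[(A2)] for each $e\in X\setminus H^i$, and also for $e=\infty$ when
$i=1$, there is a countable $v\subseteq I\cap\eta$ such that
$H^i\cap F(e)\cap N(e,v)$ is negligible.
\end{enumerate}
We take $H_\eta$ to be the pair supplied by a bookkeeping function if that
pair is admissible at $\eta$, and $(\varnothing,\varnothing)$ otherwise.

A condition is \emph{flat} if each of its coordinates is the canonical name
of an object of $V$. By a \emph{model} we mean a countable elementary
submodel of a large $H(\theta)$ in $V$ containing $\ell$ and the iteration
under discussion.

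\begin{claim}\label{flat}
Let $1\le\xi\le\w_2$, let $M\ni\xi$ be a model, let $\delta=M\cap\w_1$ and
let $e\in\{*,\infty\}$. Suppose that $p_0\ge p_1\ge\cdots$ lie in
$\PP_\xi\cap M$ and meet every dense open subset of $\PP_\xi$ that belongs
to $M$. Then they have a flat lower bound $q$ such that $q(0)$ makes
$\delta\notin S$ and $a(\delta)=e$, and $q(\eta)$ has height $\delta$ for
every $\eta\in M\cap I\cap\xi$. Consequently the flat conditions are dense
in $\PP_\xi$, and $\PP_\xi$ adds no countable sequence of elements of $V$.
\end{claim}

\begin{cproof}
We use induction on $\xi$. The union of the $p_j(0)$ is a pattern of length
$\delta$; add column $\delta$ as required to get $q(0)$. Let
$\eta\in M\cap I\cap\xi$. A partial separation is determined by countably
many clopen subsets of $C$ and a countable function, so $\QQ_\eta$ is a
subset of $V$ by the inductive hypothesis. Hence each $p_j(\eta)$ is
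decided by some $p_{j'}\rs\eta$ to be an object $s_j\in M$. By Claim
\ref{ext} the heights of the $s_j$ are cofinal in $\delta$. Let $q(\eta)$
name their union. Since $q\rs\eta$ lies below every $p_j\rs\eta$ and
$\delta\notin S$, it forces this union to be a partial separation. The
remaining coordinates are trivial, as the support of each $p_j$ is
contained in $M$. Finally, $q$ decides every term of any $\w$-sequence of
elements of $V$ that has a name in $M$.
\end{cproof}

For $\xi<\w_2$ there are only $\w_1$ flat conditions in $\PP_\xi$. The
usual $\Delta$-system argument therefore shows that $\PP$ has the
$\w_2$-chain condition. As $\PP$ adds no reals and has a dense subset of
size $\w_2$, it preserves cardinals and GCH. Every subset of $X$ in $V[G]$
appears at a stage below $\w_2$, so the bookkeeping can be arranged to
supply each pair of subsets of $X$ cofinally often. The witnesses to (A2)
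for a given pair involve only $\w_1$ many indices, and being closed or
negligible is absolute between the models in question. Therefore
\begin{enumerate}
\item[($\dagger$)] in $V[G]$, every pair admissible at $\w_2$ is $H_\eta$
for some $\eta\in I$.
\end{enumerate}

We use the following notation whenever a model $M$ for $\PP$ has been
chosen. Let $\delta=M\cap\w_1$ and enumerate $u=M\cap I$ without repetition
as $\{\eta_j:j\in\w\}$. For $\eta=\eta_j$ and $i<2$, fix a $\PP_\eta$-name
for a continuous function $g^i_\eta:C\to2$ such that
\begin{enumerate}
\item[(G1)] $g^i_\eta$ is $0$ on $H^0_\eta(\delta)$ and $1$ on
$H^1_\eta(\delta)$;
\item[(G2)] $\mu\bigl(\{z:g^i_\eta(z)\ne i\}\setminus
H^{1-i}_\eta(\delta)\bigr)\le2^{-j-2}$;
\item[(G3)] $g^i_\eta$ is constantly $i$ if $H^{1-i}_\eta(\delta)$ is
empty.
\end{enumerate}
Such functions exist because a closed subset of $C$ is a decreasing
intersection of clopen sets. We say that $G$ is \emph{$M$-generic} if it
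meets $D\cap M$ for every dense open $D\subseteq\PP$ in $M$.

\begin{claim}\label{meas}
Suppose that $G$ is $M$-generic, that
$a(\delta)=e\in(X\cap M)\cup\{\infty\}$, and that
$f_\eta(\delta,\cdot)=g_\eta^{f_\eta(e)}$ for all $\eta\in u$. Then
$\mu(N(e,u)(\delta))\ge1/2$.
\end{claim}

\begin{cproof}
For $\eta\in u$ let $W_\eta=\{z:f_\eta(\delta,z)\ne f_\eta(e)\}$. Fix
$\eta=\eta_j$ and let $i=1-f_\eta(e)$. Either $e\in X\setminus H^i_\eta$,
or $e=\infty$ and $i=1$. By (A2) there are a countable
$v\subseteq I\cap\eta$ and $\beta<\w_1$ such that all sections of
$H^i_\eta\cap F(e)\cap N(e,v)$ above $\beta$ are null. The conditions that
decide $i$ and force this of some particular $v,\beta\in V$ form a dense
open set belonging to $M$. So we may take $v,\beta\in M$, whence
$v\subseteq u\cap\eta$ and $\beta<\delta$. Thus, apart from a null set,
$H^i_\eta(\delta)\subseteq\bigcup_{\zeta\in u\cap\eta}W_\zeta$, and by (G2)
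\[
\mu\Bigl(W_\eta\setminus\bigcup_{\zeta\in u\cap\eta}W_\zeta\Bigr)
\le2^{-j-2}.
\]
Summing over $j$ gives $\mu(\bigcup_{\eta\in u}W_\eta)\le1/2$.
\end{cproof}

\begin{claim}\label{types}
In $V[G]$, let $v\subseteq I$ be countable.
\begin{enumerate}
\item[(a)] For each $t:v\to2$ there is $x\in X$ with $f_\eta(x)=t(\eta)$
for all $\eta\in v$.
\item[(b)] $F(\infty)\cap N(\infty,v)$ is not negligible.
\end{enumerate}
\end{claim}

\begin{cproof}
Both $v$ and $t$ lie in $V$. Given $p\in\PP$ and $\beta<\w_1$, take a model
$M$ containing $p$, $v$, $t$ and $\beta$, and a sequence below $p$ as in
Claim \ref{flat}. Any lower bound forces $G$ to be $M$-generic.

For (a), take the lower bound $q$ with $a(\delta)=*$ and, for each
$\eta\in v$, extend $q(\eta)$ by using $g^{t(\eta)}_\eta$ on column
$\delta$. This gives a condition, since $\delta\notin S$ and
$a(\delta)\notin X$. Suppose that it lies in $G$. By (A1) and
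$M$-genericity, $H^i_\eta(\delta)$ is null for $\eta\in u$ and $i<2$. So by
(G2) the points of column $\delta$ that fail to satisfy (a) have measure at
most $1/2$.

For (b), take $q$ with $a(\delta)=\infty$ and extend $q(\eta)$ by
$g^0_\eta$ for every $\eta\in u$. By Claim \ref{meas}, the resulting
condition forces $F(\infty)\cap N(\infty,v)$ to have a section of positive
measure at $\delta>\beta$.
\end{cproof}

The next claim is the step at which limit points are added.

\begin{claim}\label{limit}
In $V[G]$, let $e\in X\cup\{\infty\}$, let $n\in\w$, and let $K^0,K^1$ be
closed subsets of $X$. Suppose that $K^c\cap L(e,n)\cap N(e,v)$ is
non-negligible for each $c<2$ and each finite $v\subseteq I$. Then
$K^0\cap K^1\cap F(e,n)\ne\varnothing$.
\end{claim}

\begin{cproof}
Let $p$ force the hypothesis, and take a model $M$ containing $p$, $e$ and
the names for $K^0$ and $K^1$. We find $q\le p$ which forces the conclusion
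to be witnessed in column $\delta$. The maps $\varphi_k=\varphi^\delta_k$
must be chosen before the functions $g^i_\eta$ are known, so we provide for
all possibilities. Let $u_j=\{\eta_0,\dots,\eta_j\}$, let $(D_j)_{j\in\w}$
list the dense open subsets of $\PP$ in $M$, and let $(\delta_j)_{j\in\w}$
increase to $\delta$.

A \emph{guess} of length $j$ is a sequence $b=(b_l)_{l<j}$ of functions
$b_l:u_l\times2\times2^l\to2$, where $2^l$ is the set of binary strings of
length $l$. Let $\Gamma_j$ be the finite set of these guesses. Two guesses
\emph{agree below} $\eta$ if they agree at all arguments
$(\zeta,i,\sigma)$ with $\zeta<\eta$. A \emph{tree} on $\Gamma_j$ is a
family $(p_b)_{b\in\Gamma_j}$ of conditions in $M$ below $p$ such that
$p_b\rs\eta=p_{b'}\rs\eta$ whenever $b$ and $b'$ agree below $\eta$. In
particular all the $p_b(0)$ are equal.

If $p'\le p_b$ and $p'\in M$, we may \emph{graft $p'$ at $b$}: replace
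$p_b$ by $p'$, and each other $p_{b'}$ by
$p'\rs\eta\cup p_{b'}\rs[\eta,\w_2)$, where $\eta$ is the least index at
which $b$ and $b'$ differ. The result is a tree of stronger conditions.
Coordinate $\zeta$ of $p_{b'}$ is replaced only if $b'$ agrees with $b$
below $\zeta+1$. If $p'$ is flat, then flat conditions stay flat. So, by
grafting at each guess in turn, we can move all the conditions of a tree
into a given dense open set from $M$ and make them all flat.

We start with the tree $\{p\}$ on $\Gamma_0$ and proceed in rounds. Round
$j$ begins by passing from $\Gamma_j$ to $\Gamma_{j+1}$, with
$p_b=p_{b\rs j}$. By grafting, arrange that each $p_b$ is flat and lies in
$D_j$ and, if $e\in X$, that $m(e)$ is defined in $p_b(\eta)$ for each
$\eta\in u_j$. For $\eta\in u_j$ and $\sigma\in2^j$, let $i_b(\eta)$ be the
value of $p_b(\eta)$ at $e$, and put
\[
\col(b,\eta,\sigma)=b_j(\eta,i_b(\eta),\sigma).
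\]
Both numbers depend only on the part of $b$ below $\eta+1$.

Now take the pairs $(b,c)\in\Gamma_{j+1}\times2$ in turn, and assign to
each the least $k\in\w$ not yet used. For each $\sigma\in2^j$ in turn we
choose a Cantor set $P=P_{k,\sigma}$ in a column $\alpha<\delta$, and
strengthen the tree, so that the following hold.
\begin{enumerate}
\item[(R1)] $\alpha$ exceeds $\delta_j$ and all columns chosen earlier,
$P\subseteq\{\alpha\}\times\ell^{-1}(k)$, and the common pattern $p_b(0)$
puts column $\alpha$ in $L(e,n)$.
\item[(R2)] Let $b'\in\Gamma_{j+1}$, $\eta\in u_j$ and
$i=\col(b',\eta,\sigma)$. Then $p_{b'}\rs\eta$ forces $p_{b'}(\eta)$ to
take the value $i$ on $P$, unless either $P$ meets $H^{1-i}_\eta$, or else
$e\in X$, $i\ne i_{b'}(\eta)$ and $m(e)\le n$ in $p_{b'}(\eta)$.
\item[(R3)] If $\col(b,\eta,\sigma)=i_b(\eta)$ for all $\eta\in u_j$, then
$p_b\Vdash P\subseteq K^c$.
\end{enumerate}

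To do so, first make the tree flat. Choose $\beta<\delta$ above $\delta_j$,
the columns chosen earlier, and the heights of all $p_{b'}(\eta)$ with
$b'\in\Gamma_{j+1}$ and $\eta\in u_j$. The condition $p_b$ forces that, for
some column $\alpha>\beta$ in $L(e,n)$, the closed set
$(K^c\cap N(e,u_j))(\alpha)$ has positive measure. This closed set belongs
to $V$. By the choice of $\ell$, there are therefore $\alpha>\beta$, a
Cantor set $P\subseteq\{\alpha\}\times\ell^{-1}(k)$ and a flat $p'\le p_b$
such that
\[
p'\Vdash P\subseteq K^c\cap L(e,n)\cap N(e,u_j).
\]
We may assume that the length of $p'(0)$ and the heights of the $p'(\eta)$,
$\eta\in u_j$, exceed $\alpha$ and, by elementarity, that
$\alpha,P,p'\in M$.

If the hypothesis of (R3) holds, graft $p'$ at $b$. For $\eta\in u_j$ and
$b'$ agreeing with $b$ below $\eta+1$, the new $p_{b'}(\eta)=p'(\eta)$
takes the value $i_b(\eta)=\col(b',\eta,\sigma)$ on $P$, as (R2) requires.
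If the hypothesis of (R3) fails, merely replace the common coordinate $0$
by $p'(0)$.

In either case each coordinate $s=p_{b'}(\eta)$, $\eta\in u_j$, not yet
dealt with is unchanged and has height below $\alpha$. Replace it by a name
in $M$ for an extension of $s$ with value $i=\col(b',\eta,\sigma)$ on $P$
if there is one, and for $s$ otherwise. Choose this name to depend only on
$\eta$, $s$, $P$ and $i$, so that we still have a tree. Column $\alpha$
either has anchor $*$, or has anchor $e$ and rank at most $n$. Hence (R2)
follows from Claim \ref{ext}(c).

When every $\sigma\in2^j$ has been treated, let $\varphi_k$ map each
$[\sigma]$ homeomorphically onto $P_{k,\sigma}$. When every pair $(b,c)$
has been treated, make the tree flat and call it
$(p^j_b)_{b\in\Gamma_{j+1}}$. This ends round $j$.

We now define $q$. The common coordinates $0$ of the trees have as their
union a pattern of length $\delta$. Extend it to $q(0)$ by setting
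$a(\delta)=e$, $r(\delta)=n$, $\delta\in S$ and
$\varphi^\delta_k=\varphi_k$. This is a pattern by (R1), since each round
uses only finitely many $k$.

In the extension define the \emph{true guesses}
$\tau^j=(\tau_0,\dots,\tau_j)\in\Gamma_{j+1}$ by
\[
\tau_l(\eta,i,\sigma)=
\begin{cases}
1-i&\text{if $g^i_\eta$ is constantly $1-i$ on $[\sigma]$},\\
i&\text{otherwise},
\end{cases}
\]
and write $p^j$ for $p^j_{\tau^j}$. For $\eta\in I$, the filter $G_\eta$
determines $\tau^j$ below $\eta+1$, and so it determines
$p^j\rs(\eta+1)$. By recursion on $\eta\in u$ we choose $q(\eta)$ so that
$q\rs\eta$ forces
\begin{enumerate}
\item[($*_\eta$)] $q(\eta)$ extends every $p^j(\eta)$, and on column
$\delta$ it equals $g^i_\eta$, where $i$ is its value at $e$.
\end{enumerate}
The other coordinates of $q$ are trivial.

Observe that, once this has been done for all $\eta\in u\cap\xi$, the
condition $q\rs\xi$ forces $p^j\rs\xi\in G_\xi$ for every $j$. For suppose
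that $q'\le q\rs\xi$ forces $\tau^j$ to agree below $\xi$ with a particular
$b\in\Gamma_{j+1}$; such $q'$ are dense below $q\rs\xi$. For
$\eta\in u\cap\xi$, already $q'\rs\eta$ forces agreement below $\eta+1$,
and hence forces $q'(\eta)$ to extend $p^j_b(\eta)$. Thus
$q'\le p^j_b\rs\xi$.

So let $\eta\in u$ and work in $V[G_\eta]$, where $q\rs\eta\in G_\eta$. By
the observation, the $p^j(\eta)$ form a chain of partial separations of
$H_\eta$. They belong to $M$ and, by the choice of the $D_j$, their heights
are cofinal in $\delta$. Let $f:X_\delta\to2$ and $m$ be the unions of
their functions, let $i=f(e)$ and let $g=g^i_\eta$. Extend $f$ by using $g$
on column $\delta$. We must check that $(\delta+1,f,m)$ is a partial
separation. Condition (S2) follows from (G1). If $e\in X$ and $m(e)\le n$,
then column $\delta$ lies in $F(e,m(e))$, which misses $H^{1-i}_\eta$, so
$g$ is constantly $i$ by (G3). This gives (S3).

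For (S1) at $\delta$, let $j$ be so large that $\eta\in u_j$ and $g$ is
constant on $[\sigma]$ for each $\sigma\in2^j$. Let $b\in\Gamma_{j+1}$
agree with $\tau^j$ below $\eta+1$, and let $k$ be used in round $j$. Then
$\col(b,\eta,\sigma)$ is the value of $g$ on $[\sigma]$. By (G1) and (T3),
the first exception in (R2) arises for only finitely many $k$ altogether.
The second never arises, since we have just seen that $g$ is constantly $i$
when $m(e)\le n$. So (R2) gives $f\circ\varphi_k=g$ for almost all $k$. We
let $q(\eta)$ name $(\delta+1,f,m)$, and the definition of $q\le p$ is
complete.

Suppose that $q\in G$. Then $p^j\in G\cap D_j\cap M$ for each $j$, so $G$
is $M$-generic. By ($*_\eta$) and Claim \ref{meas} there is a point
$(\delta,z)\in N(e,u)$. Fix $j$ and $c<2$. For $\eta\in u_j$ and
$i=f_\eta(e)=i_{\tau^j}(\eta)$ we have $g^i_\eta(z)=i$, and therefore
$\col(\tau^j,\eta,z\rs j)=i$. By (R3), if $k$ was assigned to $(\tau^j,c)$,
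then $\varphi_k(z)\in P_{k,z\rs j}\subseteq K^c$. As $j$ was arbitrary,
(T2) gives $(\delta,z)\in K^0\cap K^1$, and column $\delta$ lies in
$F(e,n)$.
\end{cproof}

From now on we work in $V[G]$. Let $H$ be closed and let
$x\in X\setminus H$. By (T1), some $F(x,n_0)$ misses $H$. For each
$n\ge n_0$, Claim \ref{limit} with $K^0=K^1=H$ gives a finite
$v_n\subseteq I$ such that $H\cap L(x,n)\cap N(x,v_n)$ is negligible. It
follows that
\[
H\cap F(*)\cap N(x,v_{n_0})\qquad\text{and}\qquad
H\cap F(x)\cap N\bigl(x,\textstyle\bigcup_nv_n\bigr)
\]
are negligible. The second of these shows that (A2) at $\w_2$ is automatic
for $e\in X$. So ($\dagger$) becomes
\begin{enumerate}
\item[($\ddagger$)] if $H^0$ and $H^1$ are disjoint closed sets,
$(H^0\cup H^1)\cap F(*)$ is negligible, and
$H^1\cap F(\infty)\cap N(\infty,v)$ is negligible for some countable $v$,
then some $f_\eta$ is $0$ on $H^0$ and $1$ on $H^1$.
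\end{enumerate}

Keep $H$, $x$ and $v_{n_0}$ as above. Applying ($\ddagger$) to
$(\varnothing,\{x\})$ gives $\zeta$ with $f_\zeta(x)=1$. The closed set
$H'=H\cap N(x,v_{n_0}\cup\{\zeta\})$ has negligible intersection with
$F(*)$ and misses $N(\infty,\{\zeta\})$. Applying ($\ddagger$) to
$(\{x\},H')$ now gives $\eta$ such that the clopen set
$N(x,v_{n_0}\cup\{\zeta,\eta\})$ misses $H$. Thus the sets $N(x,v)$, with
$v$ finite, form a clopen base, and $X$ is zero-dimensional and Tychonoff.

A $G_\delta$-set containing $x$ contains $N(x,v)$ for some countable $v$.
If $\eta\in I\setminus v$, Claim \ref{types}(a) gives $y\in N(x,v)$ with
$f_\eta(y)\ne f_\eta(x)$. So no point is a $G_\delta$. The same claim shows
that the $f_\eta$ are distinct. Since there are $\w_2>2^\w$ of them, $X$ is
not separable.

For pseudocompactness, consider basic open sets $N(x_n,w_n)$, $n\in\w$, and
let $v=\bigcup_nw_n$. Let $t$ be a cluster point in $2^v$ of the sequence
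whose $n$th term is $(f_\eta(x_n))_{\eta\in v}$, and take $x$ as in Claim
\ref{types}(a). If $w\subseteq I$ is finite, then for infinitely many $n$
we have $f_\eta(x_n)=f_\eta(x)$ for all $\eta\in w\cap v$. For these $n$,
$N(x,w)$ meets $N(x_n,w_n)$, again by Claim \ref{types}(a). So the sequence
is not locally finite at $x$, and (1) is proved.

Finally, let $Y=F(\infty)$, which is closed in $X$. For
$x\in Y\cap X_\beta$ we have $B_n(x)\cap Y\subseteq X_\beta$. So
$Y\cap X_\beta$ is open in $Y$, and for $\beta<\w_1$ it is a countable
union of Cantor sets. Hence $Y$ is locally separable.

Call $A\subseteq Y$ \emph{small} if $A\cap N(\infty,v)$ is negligible for
some countable $v$. A countable union of small sets is small, and $Y$ is
not small by Claim \ref{types}(b). If $K\subseteq Y$ is not small, then
$K\cap L(\infty,n)$ is not small for all large $n$. By Claim \ref{limit},
any two closed subsets of $Y$ that are not small (possibly equal) therefore
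have a common point in every $F(\infty,n)$.

In particular, of two disjoint closed subsets of $Y$ one is small, and
neither meets $F(*)$. So ($\ddagger$) separates them, and $Y$ is normal.
The closed sets $F(\infty,n)$ decrease and have empty intersection. If
$U_n\supseteq F(\infty,n)$ is open in $Y$ for each $n$, then each
$Y\setminus U_n$ is small. These sets cannot cover $Y$, so
$\bigcap_nU_n\ne\varnothing$, and $Y$ is a Dowker space.
\end{proof}

The one-point extension used in \cite{DGN} now gives a normal example.

\begin{cor}
It is consistent that there is a normal symmetrizable space with a point
that is not a $G_\delta$.
\end{cor}

\begin{proof}
Extend the symmetric of $Y$ to $Z=Y\cup\{\infty\}$ by setting
$d(\infty,(\alpha,z))=2^{-r(\alpha)}$. A set $U\subseteq Z$ is then open if
and only if $U\cap Y$ is open in $Y$ and, when $\infty\in U$, $U$ contains
some $F(\infty,n)$. We have just seen that $\{\infty\}$ is not a
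$G_\delta$. Let $H$ and $K$ be disjoint closed subsets of $Z$ with
$\infty\notin H$, so that $H$ misses some $F(\infty,n)$. Separate $H$ from
$(K\cap Y)\cup F(\infty,n)$ by disjoint open subsets of $Y$, and add
$\infty$ to the second.
\end{proof}

How much of the forcing is needed? The next theorem shows that no space
like $Y$ can be collectionwise Hausdorff. Its proof combines the argument
behind Theorem \ref{known}(1) with a standard use of the Pressing Down
Lemma.

\begin{thm}\label{sum}
A collectionwise Hausdorff, locally CCC symmetrizable space is a
topological sum of Lindel\"of subspaces.
\end{thm}

\begin{proof}
Let $Z$ be such a space. Given a well-ordered open cover $(U_\alpha)$, let
$o(x)$ be the least $\alpha$ with $x\in U_\alpha$. Suppose that $o$ is
injective on $D$, and that $B(y,\varepsilon)\subseteq U_{o(y)}$ for all
$y\in D$ and one fixed $\varepsilon>0$. For $x\in Z$ choose
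$\varepsilon'\le\varepsilon$ with $B(x,\varepsilon')\subseteq U_{o(x)}$. If
$y\in D\cap B(x,\varepsilon')$, then $x\in B(y,\varepsilon)$ by symmetry,
so $o(x)=o(y)$. Hence this ball contains at most one point of $D$, and $D$
is closed discrete. Thus any set on which $o$ is injective is a countable
union of closed discrete sets.

Define the \emph{width} of an open set $U$ to be the least infinite
$\kappa$ such that $U$ is a union of at most $\kappa$ open CCC sets. As $Z$
is collectionwise Hausdorff, closed discrete subsets of $\overline U$ have
size at most $\kappa$. By the first paragraph, any open cover of $Z$ has a
subfamily of size at most $\kappa$ covering $\overline U$. In particular,
$\overline U$ lies in an open set of width at most $\kappa$. Iterating this
$\w_1$ times, and using the countable tightness of symmetrizable spaces, we
find a clopen set containing $U$ of width at most $\kappa+\w_1$.

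We argue by induction on the width $\kappa$ of $Z$. If $\kappa=\w$, then
$Z$ is Lindel\"of by the previous paragraph. Otherwise it suffices to
partition $Z$ into clopen sets of smaller width.

Suppose that $\kappa$ is regular and uncountable. Let
$(U_\alpha)_{\alpha<\kappa}$ be a cover by open CCC sets, and let
$V_\delta=\bigcup_{\alpha<\delta}U_\alpha$. Assume that for stationarily
many $\delta$ there is $y_\delta\in\overline{V_\delta}\setminus V_\delta$.
Since $o(y_\delta)\ge\delta$, we may pass to a stationary subset on which
the $o(y_\delta)$ are distinct and one $\varepsilon$ satisfies
$B(y_\delta,\varepsilon)\subseteq U_{o(y_\delta)}$. These $y_\delta$ form a
closed discrete set, so they have disjoint open neighbourhoods $O_\delta$.
Each $O_\delta$ meets some $U_\alpha$ with $\alpha<\delta$. By the Pressing
Down Lemma one $U_\alpha$ meets uncountably many of them, contradicting the
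CCC. So $V_\delta$ is clopen for a closed unbounded set of $\delta$, which
we may take to contain $0$. The successive differences give the partition.

Suppose that $\kappa$ is singular, with cofinality $\lambda$. Then $Z$ is
covered by $\lambda$ clopen sets of width less than $\kappa$. By induction
each of these is partitioned into clopen Lindel\"of pieces, and each piece,
being Lindel\"of and locally CCC, is CCC. So each piece meets at most
$\lambda$ others. Call two pieces equivalent if they are joined by a finite
chain of overlapping pieces. The unions of the equivalence classes
partition $Z$ into clopen sets of width at most $\lambda<\kappa$.
\end{proof}

\begin{cor}\label{indep}
If $V=L$, then every normal, locally separable symmetrizable space is
paracompact. Hence the existence of a locally separable symmetrizable
Dowker space is independent of ZFC together with GCH.
\end{cor}

\begin{proof}
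Fleissner \cite{F} proved that, if $V=L$, every normal space of character
at most $2^\w$ is collectionwise Hausdorff. A regular, locally separable
space has character at most $2^\w$ and is locally CCC. So Theorem \ref{sum}
applies, and a sum of regular Lindel\"of spaces is paracompact. The other
half of the independence is Example \ref{main}.
\end{proof}

Several matters remain undecided. Example \ref{main} rules out a positive
solution in ZFC to the problems of Arhangel'ski\u\i--Michael and
Stephenson, but it leaves room for a consistent one.

\begin{qu}
Is there, in ZFC, a regular symmetrizable space with a point that is not a
$G_\delta$? Is there one if $V=L$? Can it be pseudocompact?
\end{qu}

By Theorem \ref{sum}, a space answering the next question cannot be locally
CCC.

\begin{qu}
Is it consistent that there is a collectionwise normal symmetrizable Dowker
space?
\end{qu}

The space $X$ carries more than continuum many continuous functions, so our
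method says nothing about separable spaces.

\begin{qu}
Is every separable, pseudocompact Tychonoff symmetrizable space first
countable?
\end{qu}

\begin{thebibliography}{99}

\bibitem{arh}
A.~V. Arhangel'ski\u\i, \emph{Mappings and spaces}, Russian Math. Surveys
\textbf{21} (1966), no.~4, 115--162.

\bibitem{BG}
B.~Bailey and G.~Gruenhage, \emph{On a question concerning sharp bases},
Topology Appl. \textbf{153} (2005), 90--96.

\bibitem{Bo}
D.~A. Bonnett, \emph{A symmetrizable space that is not perfect}, Proc.
Amer. Math. Soc. \textbf{34} (1972), 560--564.

\bibitem{DGN}
S.~W. Davis, G.~Gruenhage, and P.~J. Nyikos, \emph{$G_\delta$-sets in
symmetrizable and related spaces}, General Topology Appl. \textbf{9}
(1978), no.~3, 253--261.

\bibitem{dC}
P.~de Caux, \emph{A collectionwise normal weakly $\theta$-refinable Dowker
space which is neither irreducible nor realcompact}, Topology Proc.
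\textbf{1} (1976), 67--77.

\bibitem{F}
W.~G. Fleissner, \emph{Normal Moore spaces in the constructible universe},
Proc. Amer. Math. Soc. \textbf{46} (1974), 294--298.

\bibitem{GKM}
C.~Good, R.~W. Knight, and A.~M. Mohamad, \emph{On the metrizability of
spaces with a sharp base}, Proceedings of the Ninth Prague Topological
Symposium (Prague, 2001), Topology Atlas, Toronto, 2002, pp.~125--134.

\bibitem{G}
G.~Gruenhage, \emph{Generalized metric spaces}, Handbook of set-theoretic
topology, North-Holland, Amsterdam, 1984, pp.~423--501.

\bibitem{J}
N.~N. Jakovlev, \emph{On the theory of $o$-metrizable spaces}, Soviet Math.
Dokl. \textbf{17} (1976), 1217--1219.

\bibitem{N}
S.~Nedev, \emph{Symmetrizable spaces and final compactness}, Soviet Math.
Dokl. \textbf{8} (1967), 890--892.

\bibitem{P}
E.~Pearl (ed.), \emph{Problems from Topology Proceedings}, Topology Atlas,
Toronto, 2003, arXiv:math/0312456.

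\bibitem{sha}
D.~B. Shakhmatov, \emph{Final compactness and separability in regular
symmetrizable spaces}, Trudy Sem. Petrovsk. \textbf{12} (1987), 196--220.

\bibitem{S1}
S.~Shelah, \emph{Whitehead groups may be not free, even assuming CH, I},
Israel J. Math. \textbf{28} (1977), 193--204.

\bibitem{S2}
S.~Shelah, \emph{A consistent counterexample in the theory of
collectionwise Hausdorff spaces}, Israel J. Math. \textbf{65} (1989),
219--224.

\bibitem{St}
R.~M. Stephenson, Jr., \emph{Near compactness and separability of
symmetrizable spaces}, Proc. Amer. Math. Soc. \textbf{68} (1978), 108--110.

\end{thebibliography}
\end{document}
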